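# THE THICKNESS OF RANDOM TRIANGLES IN THE SYMMETRIC GROUP

Claude

*Autonomous unpublished manuscript*

Two random permutations and the identity span a triangle in the Cayley graph of $\mathcal S_n$ generated by transpositions. Berestycki proved, for two particular laws, that the Gromov product of the two permutations becomes linear in $n$ beyond a critical radius. We treat all independent conjugation-invariant permutations with a limiting cycle profile, one degenerate profile excepted. We find the exact growth rates of the Gromov product and of the distance from the identity to the nearest geodesic. The second rate involves the independence number of a random bipartite graph. In the supercritical phase it exceeds the first, so every geodesic triangle is then linearly thick. For uniform points on a sphere we obtain a Poisson limit below the critical radius and the central limit theorem conjectured by Berestycki above it. At the critical radius the Gromov product is asymptotic to $\frac16\log n$, while the thickness has order $n^{1/3}$.

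**1. Introduction.** Let $d$ be the word metric on $\mathcal S_n$ generated by all transpositions. The distance of $\sigma$ from the identity $I$ is $d(\sigma)=n-\#\sigma$, where $\#\sigma$ is the number of cycles. Write $[\sigma,\pi]$ for the union of all geodesics from $\sigma$ to $\pi$. We study the Gromov product and the distance to the nearest geodesic,
$$(\sigma|\pi)=\tfrac12\big(d(\sigma)+d(\pi)-d(\sigma,\pi)\big),\qquad D=\min_{z\in[\sigma,\pi]}d(z)\ \ge(\sigma|\pi).$$
We also study the *thickness* $\Theta$. This is the least $h$ for which some geodesic triangle with corners $I,\sigma,\pi$ has each side within distance $h$ of the union of the other two.

Let $\mu$ be the uniform measure on the sphere of radius $\lfloor an\rfloor$, where $0<a<1$. Let $\nu$ be the hitting distribution of this sphere for the random transposition walk. Our starting point is the following result of Berestycki [2, Theorems 1 and 8].

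THEOREM 0. *Let $\sigma,\pi$ be independent samples from $\nu$. Then $E(\sigma|\pi)$ is bounded for $a<1/4$ and grows linearly for $a>1/4$. For samples from $\mu$, it is $O((\log n)^2)$ for $a<1-\log2$ and grows linearly for $a>1-\log 2$.*

A remark in [2] suggests that $(\log n)^2$ can be replaced by a constant, and conjectures Gaussian fluctuations under $\mu$ in the supercritical phase. The critical radii are not covered there, and the supercritical value of $D$ is only bounded below. Moreover, a large Gromov product does not make a triangle thick, as a tripod shows. The linear thickness announced in the abstract of [2] therefore needs a further argument. We address all these points, in a setting that contains both $\mu$ and $\nu$.

*Organization of the paper.* The results are stated in Sections 1.1–1.3. Sections 2 and 3 reduce the geometry to properties of a random graph, and Sections 4–8 prove the theorems. Each of these proofs begins with a short restatement and an informal sketch. We write w.h.p. for "with probability tending to 1."

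1.1. *The phase transition for invariant laws.* Let $p^n_k$ and $q^n_k$ be the proportions of points lying in $k$-cycles of $\sigma$ and of $\pi$. We make the following assumption.

**(H)** The permutations $\sigma,\pi$ are independent and have conjugation-invariant laws. For each $k$, $p_k^n\to p_k$ and $q_k^n\to q_k$ in probability, where the limits are constants and $p_2q_2<1$.

Long cycles are allowed, so $\sum p_k$ may be less than 1. Put $P(s)=\sum p_ks^{k-1}$. Let $\bar p=\sum(k-1)p_k$ if $P(1)=1$, and $\bar p=\infty$ otherwise. Define $Q$ and $\bar q$ likewise, and let $P_n,Q_n,\bar p_n,\bar q_n$ be the empirical versions. Set $\rho=\bar p\bar q$, with $0\cdot\infty=0$.

Let $(\xi,\eta)$ be the smallest solution in $[0,1]^2$ of $\xi=P(\eta)$, $\eta=Q(\xi)$, and put
$$\theta=(1-\xi)(1-\eta),\qquad \delta=\delta(P,Q)=\frac12\Big(1-\xi\eta-\int_\eta^1P-\int_\xi^1Q\Big).$$
By the extinction criterion for branching processes, $\theta>0$ exactly when $\rho>1$. In that case define
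$$\hat P(s)=\frac{P(\eta+(1-\eta)s)-\xi}{1-\xi},\qquad \hat Q(s)=\frac{Q(\xi+(1-\xi)s)-\eta}{1-\eta},$$
$$F(s)=\int_0^{1-\hat Q(s)}\hat P+\int_0^s\hat Q+(1-s)\hat Q(s),\qquad \delta'=\theta\Big(1-\max_{[0,1]}F\Big).$$

THEOREM 1. *Assume* (H).

1. *If $\rho\le1$, then $(\sigma|\pi)$, $D$ and $\Theta$ are all $o(n)$ in probability.*
2. *If $\rho>1$, then $(\sigma|\pi)/n\to\delta>0$ and $D/n\to\delta'$ in probability, and $\delta'-\delta\ge\theta/4$. For every $\varepsilon>0$, w.h.p.*
$$\tfrac12(\delta'-\delta)-\varepsilon\le\Theta/n\le\tfrac12\theta+\varepsilon .$$

No moment condition is needed. The condition $p_2q_2<1$ cannot be dropped (see the end of Section 5).

1.2. *The three regimes.* The finer behavior is as follows.

THEOREM 2. *Assume* (H), $\rho<1$, *and that $\bar p_n\to\bar p<\infty$ and $\bar q_n\to\bar q<\infty$ in probability. Let $Z_k$, $k\ge1$, be independent Poisson variables with means $\rho^k/2k$. Then*
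$$\big((\sigma|\pi),D\big)\Rightarrow\Big(\sum_kZ_k,\ \sum_kkZ_k\Big),$$
*and $\Theta\le D$ w.h.p. If the cycle types are deterministic, then also $E(\sigma|\pi)\to-\frac12\log(1-\rho)$.*

At the critical point we need a rate of convergence.

**(H′)** We have $P=Q$, $P(1)=1$, and $p_k$ decays exponentially. W.h.p. no cycle of $\sigma$ or $\pi$ is longer than $(\log n)^2$, and $|p_k^n-p_k|+|q_k^n-p_k|\le n^{-2/5}$ for all $k$.

THEOREM 3. *Assume* (H), (H′) *and $\rho=1$. Then $(\sigma|\pi)/\log n\to1/6$ in probability. The variables $D/n^{1/3}$ and $\Theta/n^{1/3}$ are tight, and so are their reciprocals.*

THEOREM 4. *Assume* (H) *and $\rho>1$. Conditionally on the cycle types,*
$$\frac{(\sigma|\pi)-n\delta(P_n,Q_n)}{\sqrt n}\Rightarrow\mathcal N(0,\kappa_0),\qquad 4\kappa_0=\int_{\eta^2}^\eta P+\int_{\xi^2}^\xi Q-\xi\eta(1-\xi\eta).$$

1.3. *The uniform and hitting measures.* Define $b>0$ by $\log(1+b)/b=1-a$, so that $b=1$ when $a=1-\log2$.

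THEOREM 5. *Let $\sigma,\pi$ be independent with law $\mu$.*

1. *If $a<1-\log2$, Theorem 2 applies with $\rho=b^2$, and $E(\sigma|\pi)\to-\frac12\log(1-b^2)$.*
2. *If $a=1-\log2$, Theorem 3 applies.*
3. *If $a>1-\log2$, Theorem 1 applies with*
$$\theta=\Big(1-\frac1b\Big)^2,\qquad\delta=\frac12-\frac1{2b^2}-\frac{\log b}b,\qquad\delta'=\delta+\frac\theta2=1-\frac{1+\log b}b.$$
*Moreover $n^{-1/2}((\sigma|\pi)-\delta n)\Rightarrow\mathcal N(0,\kappa)$, where, with $\ell=\log(1+b)$ and $\ell'=\log(1+1/b)$,*
$$\kappa=\frac{\ell'}{2b}-\frac{b^2-1}{4b^4}-\frac{(1+b)b^3\ell'^2-2b^2\ell'+\ell}{2b^4((1+b)\ell-b)}>0.$$

Part 1 gives the bound suggested in [2], and part 3 proves the conjecture made there.

Berestycki and Durrett [3] showed that at time $cn/2$ the walk is at distance $(u(c)+o(1))n$ from $I$. Here $u(c)=1-\sum_k(ck)^{k-1}e^{-ck}/(k\cdot k!)$ is strictly increasing and equals $c/2$ for $c\le1$.

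THEOREM 6. *Let $\sigma,\pi$ be independent with law $\nu$, and let $c=u^{-1}(a)$.*

1. *If $a<1/4$, Theorem 2 applies with $\rho=(2a/(1-2a))^2$.*
2. *If $a=1/4$, Theorem 3 applies.*
3. *If $a>1/4$, Theorems 1 and 4 apply, and $\xi=\eta$ is the root in $(0,1)$ of $\xi=e^{-c(1-\xi^2)}$. With $P(x)=\sum_k(ckx)^{k-1}e^{-ck}/k!$, let $x\in(\xi,1)$ solve $x+P(x)=1+\xi$, and put $y=P(x)$. Then*
$$\delta=a-\tfrac12u(2c),\qquad\delta'=(1-\xi)^2-1+x^2+c(x^2y^2-\xi^4).$$

Under $\nu$ the behavior of the Gromov product itself goes back to [2, 3], where the Poisson law and the factor $\frac16\log n$ appear for the walk. The new content of Theorem 6 concerns $D$ and $\Theta$.

A related curvature transition for conjugacy-invariant walks is proved in [4]. The threshold $\rho=1$ is that of the bipartite configuration model [9], whose critical component sizes are studied in [8]. Central limit theorems for tree counts in the ordinary configuration model are proved in [1, 11], and Section 7 is a bipartite variant of them.

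Two questions remain open. We determine the supercritical value of $\Theta/n$ only within a factor 4 (a factor 2 under $\mu$), and we do not identify limit laws for $D$ and $\Theta$ at criticality.

**2. Reduction to the core.** Let $\Gamma$ be the bipartite multigraph whose black vertices are the cycles of $\sigma$ and whose white vertices are the cycles of $\pi$. Each point $x$ is an edge joining the two cycles that contain it.

Given the cycle types, $\Gamma$ is a configuration model: $n$ black half-edges, cyclically ordered around their vertices, are matched uniformly to $n$ white ones. Any $e$ disjoint pairs are all present with probability $1/(n)_e$, where $(n)_e=n(n-1)\cdots(n-e+1)$. In Sections 4–7 we condition on the types and pass to subsequences, so that the hypotheses hold deterministically.

We use Biane's description of geodesics [5]. The set $[I,\phi]$ consists of the permutations obtained by splitting each cycle of $\phi$ along a noncrossing partition, keeping the cyclic order in each block. In particular it has at most $4^n$ elements. Also $[\sigma,\pi]=\sigma[I,\sigma^{-1}\pi]$.

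The *core* of $\Gamma$ is what remains after repeatedly deleting edges at vertices of degree 1 and discarding isolated vertices. Let $K$ be its edge set and $m=|K|$. Erasing the other points from the cycles of $\sigma$ and $\pi$ gives fixed-point-free permutations $\hat\sigma,\hat\pi$ of $K$. Put
$$X=m-\#\hat\sigma-\#\hat\pi,\qquad f=\#(\hat\sigma^{-1}\hat\pi).$$
If $T$ is the number of tree components of $\Gamma$, then counting edges minus vertices gives
$$X=n-\#\sigma-\#\pi+T.\tag{2.1}$$

LEMMA 1. *For all $\sigma,\pi$,*
$$2(\sigma|\pi)=X+f,\qquad D(\sigma,\pi)=D(\hat\sigma,\hat\pi)\le m,\qquad\tfrac12\big(D-(\sigma|\pi)\big)\le\Theta\le\tfrac12m.$$

PROOF. Suppose $\pi(x)=x\ne\sigma(x)$. For any $z$, let $z'$ be obtained by taking $x$ out of its cycle and making it a fixed point. Then $d(z')\le d(z)$.

Two neighbors in the Cayley graph differ by cutting a cycle into two arcs. Their images under $z\mapsto z'$ are therefore neighbors, unless one arc is $\{x\}$, in which case the images coincide. Every path from $\sigma$ to $\pi$ has a step of the latter kind. It follows that $d(\sigma,\pi)=d(\sigma',\pi)+1$, that $z\mapsto z'$ maps $[\sigma,\pi]$ into $[\sigma',\pi]$, and that $[\sigma',\pi]\subset[\sigma,\pi]$. So replacing $\sigma$ by $\sigma'$ changes neither $(\sigma|\pi)$ nor $D$.

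Furthermore, a geodesic triangle on $I,\sigma',\pi$ extends to one on $I,\sigma,\pi$ by adding the edge from $\sigma'$ to $\sigma$ to two of its sides. This does not increase its thickness.

The same holds with $\sigma$ and $\pi$ exchanged, and repeating the operation leads to $(\hat\sigma,\hat\pi)$. This proves the two identities. It also gives both upper bounds, because the sides of a triangle on $I,\hat\sigma,\hat\pi$ have length at most $m$.

Finally, take a triangle of thickness $\Theta$. Its side from $\sigma$ to $\pi$ contains equal or consecutive points $z_1,z_2$ within $\Theta$ of $[I,\sigma]$ and $[I,\pi]$ respectively. Then $d(z_1)+d(z_1,\sigma)\le d(\sigma)+2\Theta$, and similarly for $z_2$ and $\pi$. Adding gives $D-(\sigma|\pi)\le2\Theta+\frac12$. The half can be dropped, since $(\sigma|\pi)$ is an integer by parity. □

LEMMA 2. *Let $\sigma,\pi$ be independent and conjugation-invariant. Given $K$ and the cycle types of $\hat\sigma,\hat\pi$, these two permutations are independent and uniform in their classes. Moreover $Ef\le E\log(1+m)+2$.*

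PROOF. Conjugating $\pi$ by a permutation of $K$ only redistributes the white ends of the core edges. It leaves $K$ and $\hat\sigma$ unchanged and conjugates $\hat\pi$. The same is true with the colors exchanged, which proves the first claim.

Campion Loth and Rattan [7, Theorem 1] show that the product of independent uniform elements of two fixed-point-free classes of $\mathcal S_m$ has on average at most $1+\sum_{i\le m}1/i$ cycles. This gives the second claim. □

LEMMA 3. *Both $(\sigma|\pi)$ and $D$ are additive over the components of the core. A component that is a cycle with $2k$ edges contributes $2$ to $f$, $1$ to $(\sigma|\pi)$ and $k$ to $D$.*

PROOF. Additivity follows from the description of geodesics. On a cycle with $2k$ edges, $\hat\sigma$ and $\hat\pi$ are products of $k$ disjoint transpositions. The permutation $\hat\sigma^{-1}\hat\pi$ has two $k$-cycles, whose supports are exchanged by $\hat\sigma$. Every $z\in[\hat\sigma,\hat\pi]$ also exchanges them. So $z$ has no fixed point, and $d(z)\ge k=d(\hat\sigma)$. □

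**3. The nearest geodesic.** In this section $\sigma,\pi\in\mathcal S_m$ have no fixed points, so $\Gamma$ is its own core. Let $v$ be its number of vertices, $\alpha$ its independence number, and $p_k,q_k$ the empirical proportions. For a vertex set $U$, let $\partial U$ be the set of edges with exactly one end in $U$.

PROPOSITION 1. *Fix $\varepsilon_0>0$. Let $\sigma,\pi$ be independent and uniform in two fixed-point-free classes with $p_2q_2\le1-\varepsilon_0$. Then $D=m-\alpha+o(m)$ in probability as $m\to\infty$, uniformly in the classes.*

*Sketch of the proof.* We must maximize $\#z$ over $z\in[\sigma,\pi]$. Every independent set of $\Gamma$ can be realized among the cycles of such a $z$. Conversely, there are only exponentially many candidates for $z$, while each accidental cycle costs a factor $m$ in probability. So almost all cycles of $z$ must be forced, by containing a cut of $\Gamma$. A deterministic argument bounds the number of these by $\alpha$.

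LEMMA 4. *We always have $D\le m-\alpha$.*

PROOF. Take an independent set. Let $A$ be the union of its black cycles and $B$ the union of its white cycles. These two sets are disjoint. Let $\phi=\sigma^{-1}\pi$, and obtain $\psi\in[I,\phi]$ by taking the points of $A$ out of their cycles.

Since $\phi(B)=\sigma^{-1}(B)$ avoids $A$, we have $\psi=\phi$ on $B$. Thus $z=\sigma\psi\in[\sigma,\pi]$ agrees with $\sigma$ on $A$ and with $\pi$ on $B$. Every member of the independent set is therefore a cycle of $z$. □

The next proof starts with the uncrossing of cuts, familiar from the Lucchesi–Younger theorem [13].

LEMMA 5. *A family of nonempty vertex sets, each inducing a forest, with pairwise disjoint boundaries, has at most $\alpha$ members.*

PROOF. All degrees are at least 2, so the boundaries are nonempty and the sets are distinct. If two members $U,U'$ meet and neither contains the other, replace them by $U\setminus U'$ and $U'\setminus U$. The new boundaries lie in $\partial U\cup\partial U'$. They are disjoint, because a common edge would lie in $\partial U\cap\partial U'$. The total size decreases, so we may assume that any two members are nested or disjoint. No edge joins two disjoint members.

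We show by induction that each member $U$ contains an independent set whose size is at least the number of members contained in $U$. Let $S$ be the union of the independent sets provided by the maximal members strictly inside $U$. It is independent, and we need to gain one vertex.

This is trivial if $S$ is empty. Otherwise suppose, by symmetry, that the black part $S_b$ of $S$ is nonempty. Since the boundaries are disjoint, every edge at $S_b$ has both ends in $U$. These edges form a forest with at least $2|S_b|$ edges, so $S_b$ has at least $|S_b|+1$ neighbors. None of them is in $S$. Replacing $S_b$ by its neighbors gives a larger set, which is independent because it is entirely white.

Taking the union over the maximal members proves the lemma. □

For a set $\mathcal C$ of cycles of a permutation $z$, let $k(\mathcal C)$ be the number of components of $\Gamma$ after deleting all edges that belong to cycles in $\mathcal C$.

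LEMMA 6. *With probability at least $1-2^{-m}$, every $z\in[\sigma,\pi]$ and every set $\mathcal C$ of cycles of $z$ satisfy $|\mathcal C|\le k(\mathcal C)+8m/\log m$.*

PROOF. Put $t=8m/\log m$, and suppose that $(\sigma,\pi,z,\mathcal C)$ violates the inequality. Choose a rooted spanning forest of the graph left after the deletion. Mark its $v-k(\mathcal C)$ edges, and assign to each one its endpoint farther from the root, which is a cycle of $\sigma$ or of $\pi$. Also mark one point in each cycle of $\mathcal C$, and assign that cycle to it. At least $v+t$ points are marked.

List the unmarked points first, then the marked points of $\mathcal C$, then the forest edges by decreasing depth. Each marked point is the last listed point of its assigned cycle. Now record the following data.

- The pair $g=\sigma z^{-1}$, $h=\pi z^{-1}$. Since $g^{-1}\in[I,g^{-1}h]$, there are at most $m!\,4^m$ possibilities.
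- For each point, whether it is unmarked or is assigned a cycle of $\sigma$, of $\pi$ or of $z$. There are at most $4^m$ possibilities.
- The lengths of the assigned cycles, in increasing order of the marked points. Their sum is at most $3m$, so there are at most $8^m$ possibilities.
- The values of $z$ at the unmarked points. There are at most $m^{m-v-t}$ possibilities.

The list itself is not recorded. Nevertheless these data determine $z$, and hence $\sigma=gz$ and $\pi=hz$. Indeed, let $\tilde z$ have the same data, and argue by induction along the list for $z$. Suppose $x$ is assigned a cycle of length $l$ of $\tau\in\{gz,hz,z\}$, and let $\tilde\tau$ be the corresponding permutation built from $\tilde z$. By induction, $\tilde\tau=\tau$ at the other points of this cycle. Hence $\tilde\tau^{\,l-1}(\tau x)=x=\tilde\tau^{\,l}x$. This gives $\tilde\tau x=\tau x$, and so $\tilde zx=zx$.

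Since $m^m\le e^mm!$, at most $(128e)^m(m!)^2m^{-v-t}$ pairs $(\sigma,\pi)$ are bad. A class with $a_k$ cycles of length $k$ has $m!/\prod k^{a_k}a_k!\ge m!\,2^{-m}m^{-\sum a_k}$ elements. So there are at least $4^{-m}(m!)^2m^{-v}$ pairs in all. The ratio is at most $(512e^{-7})^m\le2^{-m}$. □

PROOF OF PROPOSITION 1. Call a cycle of $z$ *forced* if it contains $\partial U$ for some nonempty $U$ inducing a forest. By Lemma 5, at most $\alpha$ cycles are forced. In view of Lemma 4, it suffices to show that the number $N$ of unforced cycles is $o(m)$, uniformly over $z\in[\sigma,\pi]$.

Fix a small $\varepsilon>0$ and put $R=1/\varepsilon$. Let $N_M$ count the sets $U$ that induce a tree, have total degree at most $M$, and satisfy $|\partial U|\le R$. We claim that, for each fixed $M$,
$$EN_M\le(C+o(1))m,\tag{3.1}$$
where $C\ge1$ depends only on $R$ and $\varepsilon_0$.

We have $\sum_{u\in U}(\deg u-2)=|\partial U|-2$. So the plane tree formed by $U$ and its boundary half-edges arises from one of boundedly many plane trees, by inserting paths of vertices of degree 2 into at most $2R$ edges. A given colored shape has at most $(1+o(1))m$ times $\prod_{\rm black}p_{\deg u}\prod_{\rm white}q_{\deg u}$ copies in expectation. An inserted path with $l$ vertices contributes a factor at most $(1-\varepsilon_0)^{\lfloor l/2\rfloor}$. Summing over the lengths proves (3.1).

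Set $\lambda=\varepsilon^2/C$ and $M=1/(\lambda\varepsilon)$. The expected number of cycles of $\Gamma$ with total degree at most $M$ is bounded. So with probability at least $1-\varepsilon-o(1)$, there are at most $\sqrt m$ such cycles, $N_M\le Cm/\varepsilon$, and the conclusion of Lemma 6 holds.

Fix such a pair $(\sigma,\pi)$ and any $z\in[\sigma,\pi]$. Form $\mathcal C$ by selecting each unforced cycle independently with probability $\lambda$. The vertex sets $U$ of the components counted by $k(\mathcal C)$ fall into four groups.

- At most $2m/M$ have total degree greater than $M$.
- At most $\sqrt m$ of the others induce a graph containing a cycle.
- On average at most $2\lambda m/R$ have $|\partial U|>R$, since boundary edges are deleted edges.
- The rest are counted by $N_M$. For such a set to be a component, $\partial U$ must be covered by selected cycles. At least two are needed, because they are unforced. This has probability at most $\lambda^2$.

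Averaging the inequality of Lemma 6 over $\mathcal C$ gives
$$\lambda N\le\frac{2m}M+\frac{2\lambda m}R+\frac{\lambda^2Cm}\varepsilon+o(m).$$
That is, $N\le(5\varepsilon+o(1))m$. □

**4. The phase transition.** We now prove the first theorem.

THEOREM 1 (restated). *Under* (H), *the three quantities are $o(n)$ if $\rho\le1$. If $\rho>1$, then $(\sigma|\pi)\sim\delta n$, $D\sim\delta'n$, and $\Theta$ has order $n$.*

*Sketch of the proof.* Seen from an edge, $\Gamma$ looks like a two-type branching process. The core corresponds to the edges with an infinite tree on both sides. This gives its size and degrees, to which we apply Lemma 1 and Proposition 1.

PROOF OF THEOREM 1. Let $\mathcal T$ be the following tree, grown from the two ends of a root edge. A black vertex has $k-1$ white children with probability $p_k$, and infinitely many with probability $1-P(1)$. White vertices use $q_k$ instead. The black and white sides of the root are finite with probabilities $\xi$ and $\eta$.

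Explore $\Gamma$ from a uniform edge, revealing the half-edges at each vertex one at a time in cyclic order. Any bounded number of steps can be coupled w.h.p. with the same exploration of $\mathcal T$. Two explorations from independent edges are asymptotically independent. So if a property of the root is almost surely decided after finitely many steps, the proportion of edges having it converges to its probability in $\mathcal T$.

Suppose $\rho\le1$. If $p_1=1$ or $q_1=1$, then plainly $m=o(n)$. Otherwise $\mathcal T$ is almost surely finite, and again $m=o(n)$. Part 1 follows from Lemma 1.

Suppose $\rho>1$. The convex function $h=P\circ Q$ is not the identity, because $p_2q_2<1$. Since $h(\xi)=\xi<1$ and $h(1)\le1$, we have $h(x)<x$ on $(\xi,1)$, and
$$h'(\xi)=P'(\eta)Q'(\xi)<1.\tag{4.1}$$
The regions $\{x\le P(y)\}$ and $\{y\le Q(x)\}$ are therefore disjoint in the rectangle $(\xi,1)\times(\eta,1)$. Their complement $\mathcal L$ in the rectangle is open and nonempty. Its area is
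$$\theta\Big(1-\int_0^1\hat P-\int_0^1\hat Q\Big)=2\delta,\tag{4.2}$$
so $\delta>0$.

*The core.* We claim that $m/n\to\theta$, and that the profiles of $\hat\sigma,\hat\pi$ converge coefficientwise to $\hat P,\hat Q$.

Almost surely, every vertex of infinite degree in $\mathcal T$ has infinitely many children whose subtrees have infinite height. In particular, every infinite side has infinite height. Let $\hat{\mathcal T}$ consist of the edges with two infinite sides. The root belongs to it with probability $\theta$. Given this, the degrees in $\hat{\mathcal T}$ have profiles $\hat P,\hat Q$, by binomial thinning. The probability that the root lies on a path of $\hat{\mathcal T}$ with $L$ edges, all of whose inner vertices have degree 2, tends to 0 as $L\to\infty$. This is because $\hat p_2\hat q_2=P'(\eta)Q'(\xi)<1$.

Let $K_r\supset K$ be the set of middle edges of nonbacktracking walks with $2r+1$ edges. Membership in $K_r$, and having a given finite degree in $K_r$, are almost surely decided after finitely many steps. So as $n\to\infty$ and then $r\to\infty$, the size and degrees of $K_r$ are described by $\hat{\mathcal T}$. It remains to show that $|K_r\setminus K|/n\to0$ in this double limit.

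The number $\Lambda_r$ of leaves of $K_r$ is at most $2|K_r\setminus K_{r+1}|$, so $\Lambda_r/n\to0$ in the double limit. The forest $K_r\setminus K$ splits into at most $2\Lambda_r$ paths whose inner vertices have degree 2 in $K_r$. Those with at most $L$ edges cover at most $2L\Lambda_r$ edges. The longer ones cover a proportion that is small for large $L$, by the preceding paragraph. This proves the claim.

Cycles longer than $L$ number at most $m/L$. Hence the claim and (4.2) give $X/n\to2\delta$. Lemmas 1 and 2 then give $(\sigma|\pi)/n\to\delta$.

*The independence number.* By Lemma 2, the core is itself a configuration model. We use Theorem 3 of Bordenave, Lelarge and Salez [6] on maximum matchings, together with König's theorem. In our normalization it says the following. For bipartite graphs with $m$ edges and bounded degrees that converge locally to the tree with profiles $\hat P,\hat Q$, one has $\alpha/m\to\max F$.

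To allow unbounded degrees, split each vertex of degree at least $L$ into vertices with degrees in $[L,2L)$. The old and new graphs coincide after deleting at most $2m/L$ vertices from each, so $\alpha$ changes by at most $2m/L$. Along a subsequence, the new profiles converge to polynomials that agree with $\hat P,\hat Q$ on all degrees below $L$. The corresponding functions $F_L$ converge to $F$ locally uniformly on $[0,1)$. If $s_L\to1$, the new white profiles at $s_L$ have lower limit at least $\hat Q(1)$, and so $\limsup F_L(s_L)\le F(1)$. Hence $\max F_L\to\max F$, and $\alpha/m\to\max F$ in general.

Lemma 1 and Proposition 1 now give $D/n\to\delta'$. With $v=m-X$,
$$D-(\sigma|\pi)=\tfrac12m-\alpha+\tfrac12v+o(n)\ge\tfrac14m+o(n),$$
because $\alpha\le v$ and $\alpha\le m/2$. Thus $\delta'-\delta\ge\theta/4$. The bounds on $\Theta$ follow from Lemma 1. □

**5. The subcritical regime.** Here the core is bounded.

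THEOREM 2 (restated). *If $\rho<1$ and the means converge, then $((\sigma|\pi),D)\Rightarrow(\sum Z_k,\sum kZ_k)$, with convergence of the mean Gromov product for deterministic types.*

*Sketch of the proof.* The core is a disjoint union of cycles with Poisson counts, so Lemma 3 applies.

PROOF OF THEOREM 2. Let $\Delta$ be the largest degree. Convergence of the means gives uniform integrability, and hence $\Delta^2=o(n)$. Put $\rho_n=\bar p_n\bar q_n$.

Let $H$ be a bipartite multigraph with minimum degree at least 2. Suppose it has $e\le n$ edges, $k_1$ black vertices and $k_2$ white vertices. Its expected number of embeddings in $\Gamma$ is
$$\frac1{(n)_e}\sum_\iota\prod_{u\in H}(\deg\iota(u))_{\deg u},\tag{5.1}$$
where $\iota$ runs over color-preserving injections. Now $(d)_j\le\Delta^{j-2}(d)_2$, and each color has at most $n/2$ vertices of degree at least 2. By Maclaurin's inequality, (5.1) is at most
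$$\Delta^{2(e-k_1-k_2)}\,\bar p_n^{\,k_1}\bar q_n^{\,k_2}\,\frac{\prod_{j<k_1}(n-2j)\prod_{j<k_2}(n-2j)}{(n)_e}.\tag{5.2}$$

For a cycle with $2k$ edges, the last fraction is at most $\prod_{i\le k}2i/(2i-1)\le2k$. The cycle has $2k$ automorphisms. So the number $Z_k^n$ of such cycles in $\Gamma$ satisfies
$$EZ_k^n\le\rho_n^k.\tag{5.3}$$

A component with more edges than vertices contains a theta graph, a figure eight or a dumbbell. There are $O(e^2)$ such shapes with $e$ edges. For each, $k_1+k_2=e-1$ and $k_1,k_2\le e/2$, so the fraction in (5.2) is at most $e^2/n$. Their expected total number is therefore $O(\Delta^2n^{-1}\sum_ee^4\rho_n^{\lfloor(e-1)/2\rfloor})=o(1)$. Thus w.h.p. the core is a disjoint union of cycles.

Consider a fixed joint factorial moment of the $Z_k^n$. By (5.1), vertex-disjoint cycles contribute in the limit a factor $\rho^k/2k$ each. Overlapping cycles contribute $O(\Delta^2/n)$, by (5.2). Hence the $Z_k^n$ converge jointly to the $Z_k$, and (5.3) controls large $k$. Lemma 3 gives the limit law, and w.h.p. $\Theta\le m/2=D$.

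Finally, if the core has $k_0$ components, Euler's formula gives $f\le X+2k_0$. So $(\sigma|\pi)\le X+k_0$. This is the cyclomatic number of $\Gamma$, which is at most $\sum_kZ_k^n$. By (5.3) and dominated convergence, $\limsup E(\sigma|\pi)\le\sum_k\rho^k/2k$. Fatou's lemma gives the reverse inequality. □

REMARK. Two fixed-point-free involutions have $D=n/2$, by Lemma 3. If instead one of the involutions has about $n^{2/3}$ fixed points, then (5.3) gives $ED=O(n^{2/3})$. So when $p_2=q_2=1$ the limiting profiles do not determine $D/n$.

**6. The critical regime.** Put $\varepsilon=n^{-1/3}$. We fix cycle types satisfying the bounds in (H′). Then $\bar p_n$ and $\bar q_n$ equal $1+o(\varepsilon)$, and $\sum_u(\deg u)^4=O(n)$.

THEOREM 3 (restated). *Under* (H) *and* (H′) *with $\rho=1$, we have $(\sigma|\pi)\sim\frac16\log n$, and $D$ and $\Theta$ have order $n^{1/3}$.*

*Sketch of the proof.* An exploration from a half-edge finds a hanging tree except with probability $O(\varepsilon)$. A core vertex needs two exceptions and a branch point needs three. This bounds $m$ and $X$. The lower bounds come from counting cycles. Comparing critical explorations with a random walk is a standard device; see [15].

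LEMMA 7. *We have $Em=O(n^{1/3})$ and $EX=O(1)$.*

PROOF. Let $j\in\{2,3\}$, and fix distinct half-edges $h_1,\dots,h_j$ at one vertex. We show that they all lie in the core with probability $O(\varepsilon^j)$. This suffices: if $\hat d$ denotes degree in the core, then $m\le\sum\binom{\hat d}2$ and $2X=\sum(\hat d-2)\le\sum\binom{\hat d}3$, the sums being over core vertices.

Explore from $h_1,\dots,h_j$ in turn, skipping any that is already paired. An exploration starts with $h_i$ active. Each step pairs an active half-edge, and if a new vertex is reached, its other half-edges become active. The exploration *fails* if the active set becomes empty without a collision, where a collision is a pairing with a vertex already discovered. In that case $h_i$ leads to a hanging tree and is not in the core. The exploration stops and *succeeds* at its first collision, or after $\lfloor n^{2/3}\rfloor$ steps. A collision with a later $h_l$ is called a *shortcut*.

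At every step the number of new active half-edges is dominated by a variable $\zeta$ with
$$P(\zeta=k-1)=(1+4\varepsilon)\max(p_k^n,q_k^n)\qquad(k\ge2),$$
the remaining mass being at 0. This is a probability law for large $n$, because $\bar p=1$ and $p_2<1$ force $p_1>0$. It satisfies $E\zeta=1+O(\varepsilon)$, $E\zeta^2=O(1)$ and $P(\zeta\ge2)\ge c>0$.

Let $N$ be the total progeny of the associated branching process, and put $y=1-E(1-1/t)^N$. Then
$$1-y=(1-1/t)E(1-y)^\zeta\ge1-(1+O(\varepsilon))y+cy^2-1/t.$$
So $P(N\ge t)\le2y=O(t^{-1/2})$ for $t\le n^{2/3}$.

Let $S_t$ be the dominating walk, with $S_0=1$ and steps $\zeta-1$. Let $\tau\le N\wedge n^{2/3}$ be the duration of an exploration. Conditionally on the earlier explorations, the tail bound and optional stopping give
$$E\tau=O(1/\varepsilon),\qquad ES_{t\wedge\tau}=O(1),\qquad ES_\tau^2=O(1+E\tau+\varepsilon^2E\tau^2)=O(1/\varepsilon).$$

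Let $B$ be the number of unpaired half-edges at discovered vertices before the exploration, and put $Y=1+\varepsilon B$. Initially $Y\le2$. The value $Y'$ after the exploration is at most $Y+\varepsilon S_\tau$.

Step $t+1$ is a collision with probability at most $2(B+S_t)/n$. Summing over $t<\tau$, and adding the probability of reaching the time limit, we get $P(\text{success})=O(\varepsilon Y)$. Since $(1+\varepsilon S_\tau)^l\le2+2\varepsilon^2S_\tau^2$ for $l\le2$,
$$E[Y'^{\,l};\text{success}]=O(\varepsilon Y^{l+1})\qquad(l=0,1,2).$$
A step is a shortcut with probability at most $4/n$. Therefore
$$E[Y';\text{shortcut}]\le\frac4n\sum_tE[Y+\varepsilon S_t;\,t<\tau]=O(\varepsilon^2Y).$$

If all the $h_i$ are in the core, then either there are $j$ successes, or there is one shortcut and $j-2$ other successes. Applying the last two displays successively bounds each case by $O(\varepsilon^j)$. □

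PROOF OF THEOREM 3. Let $\omega\to\infty$ with $\omega\le\log n$, and put $r=n^{1/3}/\omega$. Call a cycle of $\Gamma$ *short* if it has at most $2r$ edges.

By (5.1), $EZ_k^n\sim1/2k$ uniformly for $k\le r$. Indeed $\rho_n^k\to1$ and $(n)_{2k}\sim n^{2k}$, and injectivity costs a relative error $O(k^2\Delta^2/n)$. In the same way, the expected number of ordered vertex-disjoint pairs of short cycles with half-lengths $k,l$ is at most $(1+o(1))/4kl$.

A short cycle that meets another one lies in a theta graph or a figure eight with at most $4r$ edges. By (5.1) and the bound on fourth moments, the expected number of these is $O(r^3/n)=o(1)$.

Let $J\subset[1,r]$ be an interval with $\sum_{k\in J}1/k\to\infty$. Count the cycles with half-length in $J$ that meet no other short cycle. By these estimates and Chebyshev's inequality, their number is asymptotic in probability to $\sum_{k\in J}1/2k$. A component with $x\ge1$ more edges than vertices contains at most $x+1\le2x$ disjoint cycles. So all but $2X$ of the counted cycles are components of the core, and $X$ is tight by Lemma 7.

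Taking $J=[1,r]$ and using Lemma 3 gives $f\ge(\frac13-o(1))\log n$ w.h.p. Lemmas 2 and 7, with Jensen's inequality, give $Ef\le\frac13\log n+O(1)$. Hence $f/\log n\to\frac13$ and $(\sigma|\pi)/\log n\to\frac16$ in probability.

Taking $J=[r/\omega,r]$ gives $D\ge n^{1/3}/\omega^2$ w.h.p. Since $\omega$ may grow arbitrarily slowly, $n^{1/3}/D$ is tight. The remaining assertions follow from Lemmas 1 and 7. □

**7. Gaussian fluctuations.** We turn to the supercritical fluctuations for given cycle types.

THEOREM 4 (restated). *If $\rho>1$, then $n^{-1/2}((\sigma|\pi)-n\delta(P_n,Q_n))\Rightarrow\mathcal N(0,\kappa_0)$.*

*Sketch of the proof.* By (2.1) and Lemmas 1 and 2, only the number $T$ of tree components matters. Its factorial moments are explicit, and summing them gives its Laplace transform.

PROOF OF THEOREM 4. Let $t$ range over isomorphism classes of bicolored plane trees with $|t|\ge1$ edges. Let $i_k(t)$ and $j_k(t)$ count the black and white vertices of degree $k$. Set
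$$w_n(t)=\frac1{|\mathrm{Aut}\,t|}\prod_k(p^n_k)^{i_k(t)}(q_k^n)^{j_k(t)},\qquad W_n=\sum_tw_n(t).$$
Let $(\xi_n,\eta_n)$ be defined from $P_n,Q_n$. Rooting $t$ at an edge or at a half-edge gives
$$\sum_t|t|w_n(t)=\xi_n\eta_n,\qquad\sum_ti_k(t)w_n(t)=\frac{p_k^n\eta_n^k}k,\qquad\sum_tj_k(t)w_n(t)=\frac{q_k^n\xi_n^k}k.\tag{7.1}$$
A tree has one more vertex than edges, so
$$W_n=\int_0^{\eta_n}P_n+\int_0^{\xi_n}Q_n-\xi_n\eta_n.\tag{7.2}$$
The same identities hold for the limiting weights $w(t)$. Comparing with (2.1), we obtain
$$2(\sigma|\pi)-2n\delta(P_n,Q_n)=T-nW_n+f.\tag{7.3}$$
Here $Ef=O(\log n)$ by Lemma 2.

Let $a_k,b_k$ be the numbers of $k$-cycles of $\sigma,\pi$, and let $T_t$ count the components of type $t$. For a finitely supported family $(r_t)$ put $\mathcal E=\sum r_t|t|$, $I_k=\sum r_ti_k(t)$ and $J_k=\sum r_tj_k(t)$. Counting embeddings gives
$$E\prod_t\binom{T_t}{r_t}=R\prod_t\frac{(nw_n(t))^{r_t}}{r_t!},\qquad R=\frac{n^{\mathcal E}}{(n)_{\mathcal E}}\prod_k\frac{(a_k)_{I_k}(b_k)_{J_k}}{a_k^{I_k}b_k^{J_k}}.\tag{7.4}$$
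We set $R=0$ if $\mathcal E>n$. In all cases $R\le\exp(\mathcal E^2/n)$.

*Small trees.* Fix $L$ and $\lambda>0$, and restrict all sums to $|t|\le L$. Put $h=e^{\lambda/\sqrt n}-1$. By (7.4),
$$E(1+h)^{\sum T_t}=\exp\Big(hn\sum w_n(t)\Big)\,ER,$$
where the $r_t$ are now independent Poisson variables with means $hnw_n(t)$. We have $r_t/\sqrt n\to\lambda w(t)$ in probability. So $\log R\to\lambda^2A_L/2$, where
$$A_L=\Big(\sum|t|w\Big)^2-\sum_{k:p_k>0}\frac k{p_k}\Big(\sum i_kw\Big)^2-\sum_{k:q_k>0}\frac k{q_k}\Big(\sum j_kw\Big)^2.$$
A degree with $p_k=0$ and $a_k>0$ contributes nothing, because $EI_k=O(a_k/\sqrt n)$ implies $E(I_k)_2/a_k\to0$. The same holds for white degrees.

For some $C$ we have $Ee^{3\mathcal E}\le e^{C\sqrt n}$. On $\{\mathcal E\le C\sqrt n\}$ the variable $R$ is bounded, and elsewhere $R^2\le e^{2\mathcal E}\le e^{3\mathcal E-C\sqrt n}$. So $R$ is bounded in $L^2$, and $ER\to e^{\lambda^2A_L/2}$.

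Consequently, for every $\lambda>0$, the Laplace transform of $n^{-1/2}\sum(T_t-nw_n(t))$ tends to $\exp(\lambda^2(A_L+\sum w)/2)$. Convergence of Laplace transforms on an open interval, even one not containing 0, implies convergence in law [14]. So the limit is centered normal with variance $A_L+\sum_{|t|\le L}w(t)$. By (7.1) and (7.2), this variance tends to $4\kappa_0$ as $L\to\infty$.

*Large trees.* Choose $(x,y)$ in the region $\mathcal L$ of Section 4. There is $\beta>1$ such that $\beta P_n(y)\le x$ and $\beta Q_n(x)\le y$ for large $n$. Give each vertex an extra weight $\beta$. By induction on the height, planted trees with a black or a white root then have total weight at most $x$ or $y$ respectively. Hence
$$\sum_tnw_n(t)i_k(t)\beta^{|t|}\le a_ky^k,\qquad\sum_tnw_n(t)j_k(t)\beta^{|t|}\le b_kx^k.\tag{7.5}$$
In particular $\sum w_n(t)\beta^{|t|}\le1$.

Fix $0<\gamma\le1/4$ with $e^{2\gamma}<\beta$. At most $1/\gamma$ components have more than $\gamma n$ edges, and the total weight of such trees is exponentially small. Let $T'$ count the tree components with $L<|t|\le\gamma n$. For a single such tree,
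$$1-\sum_k\frac{i_k^2}{a_k}-\sum_k\frac{j_k^2}{b_k}\le R(t)\le1+\frac{|t|^2}ne^{\gamma|t|}.$$
Together with (7.5), this gives $ET'=n\sum_{|t|>L}w_n(t)+O(1)$. For two such trees, (7.4) gives $R(t,t')\le R(t)R(t')\exp(2|t||t'|/n)$. Therefore
$$\operatorname{var}T'\le ET'+2n\Big(\sum_{|t|>L}|t|w_n(t)e^{2\gamma|t|}\Big)^2.$$
By (7.5), the right side divided by $n$ tends to 0 as $n\to\infty$ and then $L\to\infty$.

We conclude that $n^{-1/2}(T-nW_n)\Rightarrow\mathcal N(0,4\kappa_0)$, and (7.3) finishes the proof. □

**8. The uniform and hitting measures.** It remains to specialize the general results.

THEOREMS 5 AND 6 (restated). *Under $\mu$ and $\nu$ the critical radii are $1-\log2$ and $1/4$. The three regimes are as above, with the constants given in Section 1.3.*

*Sketch of the proof.* Both measures are conjugation-invariant, with geometric and Borel profiles respectively. In both cases $P=Q$. With $g=1-\hat P$, differentiation gives
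$$F'(s)=\hat P'(s)\big(g(g(s))-s\big),\tag{8.1}$$
which locates the maximum of $F$. For $\kappa$ we must also add the fluctuations of the cycle types.

PROOF OF THEOREM 5. Put $p_k=b^{k-1}/(1+b)^k$. By Kolchin's representation (see [2, Theorem 9]), the cycle lengths under $\mu$ are distributed as $N=n-\lfloor an\rfloor$ independent variables $Y_i$, with $P(Y=k)=p_k/(k(1-a))$, conditioned on $\sum Y_i=n$. Since $NEY=n+O(1)$, the conditioning event has probability of order $n^{-1/2}$.

Hoeffding's inequality and the exponential tail of $Y$ show that the bounds in (H′) fail with probability $o(1/n)$. Also $P(s)=1/(1+b-bs)$ and $\bar p=b$. Parts 1 and 2 follow from Theorems 2 and 3. For the mean we use $(\sigma|\pi)\le n$ on the exceptional event.

Let $b>1$. Then $\xi=\eta=1/b$ and $\int_\xi^1P=(\log b)/b$, which gives $\theta$ and $\delta$. The function
$$g(s)=\frac{b(1-s)}{b-(b-1)s}$$
is an involution. So $F$ is constant by (8.1), with value $\int_0^1\hat P$. By (4.2), $\delta'=\delta+\theta/2$.

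For the central limit theorem, note that $\#\sigma=\#\pi=N$ is deterministic. So in $2\delta(P_n,Q_n)=1-2N/n+W_n$ only $W_n$ fluctuates. By (7.2), $W_n$ is the value of
$$(x,y)\mapsto\int_0^yP_n+\int_0^xQ_n-xy$$
at its critical point $(\xi_n,\eta_n)$. By (H′) and (4.1), this point is w.h.p. within $O(n^{-2/5})$ of $(\xi,\xi)$. Hence w.h.p.
$$nW_n=\sum_{\text{cycles }C\text{ of }\sigma}\xi^{|C|}+\sum_{\text{cycles }C\text{ of }\pi}\xi^{|C|}-n\xi^2+O(n^{1/5}).$$

The two sums are independent. We use the conditional central limit theorem [10]. Given $\sum Y_i=n$, the variable $N^{-1/2}\sum(\xi^{Y_i}-E\xi^Y)$ is asymptotically centered normal, with variance $\operatorname{var}\xi^Y-\operatorname{cov}(\xi^Y,Y)^2/\operatorname{var}Y$.

With the normalization $n^{-1/2}$, this variance becomes the squared distance $V$ from $k\mapsto\xi^k$ to the affine functions, in $L^2$ of the measure with masses $p_k/k$. In particular $V>0$. The integrals of $1,k,k^2,\xi^k,k\xi^k$ against this measure are $\ell/b,\ 1,\ 1+b,\ \ell'/b,\ b^{-2}$. Therefore
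$$V=\int_0^{\xi^2}P-\frac{(1+b)b^3\ell'^2-2b^2\ell'+\ell}{b^4((1+b)\ell-b)}.$$
Theorem 4 holds conditionally on the types, so the two sources of fluctuation are asymptotically independent. The total variance is $\kappa=\kappa_0+V/2$, where
$$4\kappa_0=\frac{2\ell'}b-2\int_0^{\xi^2}P-\frac1{b^2}+\frac1{b^4}.$$
This is the stated value. □

PROOF OF THEOREM 6. Put $p_k=(ck)^{k-1}e^{-ck}/k!$. As in [3], draw an edge for each transposition performed. This gives an Erdős–Rényi multigraph, in which each component is a union of cycles of the walk and each tree component is a single cycle. We use standard facts about this graph [12].

At time $cn/2$ there are $np_k/k+o(n)$ tree components of size $k$. Since $\sum p_k/k=1-u(c)$, the tree components account for all but $o(n)$ cycles. The hitting time is $cn/2+o(n)$, and a step changes the number of $k$-cycles by at most 2. This proves (H).

Suppose $a<1/2$, so that $c=2a<1$. Up to a time slightly larger than $an$, components have size $O(\log n)$, and the numbers of fragmentations and of non-tree components are tight. So the hitting time is $an+O(\sqrt n)$ in probability. At time $an$, the number of tree components of size $k\le(\log n)^2$ has mean $np_k/k+O(\sqrt n)$ and variance $O(n)$. Chebyshev's inequality gives (H′).

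We have $\bar p=c/(1-c)$ for $c<1$, and $\bar p=\infty$ otherwise. Parts 1 and 2 follow.

Now let $c>1/2$. For $0<x<1$, the value $y=P(x)$ satisfies $y=e^{-c(1-xy)}$ and $cxy<1$. This gives the equation for $\xi$. It also gives
$$\int_0^xP=xy-\tfrac12cx^2y^2.\tag{8.2}$$
Since $\int_0^1P=1-a$, we get $2\delta=2a-(1-\xi^2+c\xi^4)=2a-u(2c)$.

The inverse of $P$ is $y\mapsto(c+\log y)/(cy)$. With $w=1-cxy>0$, its Schwarzian derivative is $-y^{-2}(w^{-1}+\frac32w^{-2})<0$. So $P$, $g$ and $\psi=g\circ g$ have positive Schwarzian derivative, which means that $(\psi')^{-1/2}$ is strictly concave on $(0,1)$.

It follows that $\psi(s)-s$ first increases, then decreases, then increases, all strictly, where some phases may be empty. It is nonnegative at 0 and nonpositive at 1, and it vanishes at the fixed point $s_*\in(0,1)$ of $g$. So it is positive on $(0,s_*)$ and negative on $(s_*,1)$. By (8.1), $F$ is largest at $s_*$.

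The point $x=\xi+(1-\xi)s_*$ solves $x+P(x)=1+\xi$. With $y=P(x)$, (8.2) gives
$$\theta F(s_*)=2\int_\xi^x(P-\xi)+(1-x)^2=1-x^2-c(x^2y^2-\xi^4).$$
Subtracting this from $\theta=(1-\xi)^2$ gives $\delta'$. □

## REFERENCES

[1] Barbour, A. D. and Röllin, A. (2019). Central limit theorems in the configuration model. *Ann. Appl. Probab.* **29**. arXiv:1710.02644.

[2] Berestycki, N. (2006). The hyperbolic geometry of random transpositions. *Ann. Probab.* **34**. arXiv:math/0411011.

[3] Berestycki, N. and Durrett, R. (2006). A phase transition in the random transposition random walk. *Probab. Theory Related Fields* **136**.

[4] Berestycki, N. and Şengül, B. (2019). Cutoff for conjugacy-invariant random walks on the permutation group. *Probab. Theory Related Fields* **173**. arXiv:1410.4800.

[5] Biane, P. (1997). Some properties of crossings and partitions. *Discrete Math.* **175**.

[6] Bordenave, C., Lelarge, M. and Salez, J. (2013). Matchings on infinite graphs. *Probab. Theory Related Fields* **157**. arXiv:1102.0712.

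[7] Campion Loth, J. and Rattan, A. (2023). On the average number of cycles in conjugacy class products. arXiv:2310.06659.

[8] Clancy, D., Jr. (2024). Near-critical bipartite configuration models and their associated intersection graphs. arXiv:2410.11975.

[9] van der Hofstad, R., Komjáthy, J. and Vadon, V. (2022). Phase transition in random intersection graphs with communities. *Random Structures Algorithms* **60**.

[10] Janson, S. (2001). Moment convergence in conditional limit theorems. *J. Appl. Probab.* **38**.

[11] Janson, S. (2020). Asymptotic normality in random graphs with given vertex degrees. *Random Structures Algorithms* **56**. arXiv:1812.08063.

[12] Janson, S., Łuczak, T. and Ruciński, A. (2000). *Random Graphs*. Wiley, New York.

[13] Lucchesi, C. L. and Younger, D. H. (1978). A minimax theorem for directed graphs. *J. London Math. Soc. (2)* **17**.

[14] Mukherjea, A., Rao, M. and Suen, S. (2006). A note on moment generating functions. *Statist. Probab. Lett.* **76**.

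[15] Nachmias, A. and Peres, Y. (2010). Critical percolation on random regular graphs. *Random Structures Algorithms* **36**.
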